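# COMMUTATIVE LIMITS OF MATRIX MODELS ON $S^2_F$ AND $S^2_F\times S^2_F$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar field on a fuzzy space is a random matrix. It regularizes an ordinary field only if its averages converge as the matrix grows, and we prove such convergence in two and four dimensions. On the fuzzy sphere, the normal ordered model with any stable polynomial interaction converges non-perturbatively, at every coupling, to the $P(\phi)_2$ measure. The total variation distance is $N^{-1/2}$ up to logarithms, and this exponent is optimal. On $S^2_F\times S^2_F$ we give two $\phi^4$ models that reproduce the renormalized commutative theory to all orders of perturbation theory. The first has a single-trace vertex, an explicit modified kinetic term and three counterterm constants. The second keeps the standard kinetic term and needs only quadratic and quartic counterterms.

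## 1. Introduction

Replacing functions by $N\times N$ matrices leaves a field with finitely many modes and, unlike a lattice, preserves continuous symmetries. The basic example is the fuzzy sphere $S^2_F$ [1], on which a $\phi^4$ model was introduced in [2]. Models on $S^2_F\times S^2_F$ were considered in [3]. Two scales are present:

(i) The angular momentum of every mode is less than $N$.

(ii) The matrix product approximates the pointwise product only for angular momenta below $\sqrt N$.

The modes between these scales produce UV/IR mixing [4, 5]. Because of them the naive action has the wrong commutative limit: a finite non-local term survives at one loop [6].

Dolan, O'Connor and Prešnajder [7, 8] traced this term to tadpoles and removed it by normal ordering the matrix vertex. Their argument is diagrammatic. Convergence of the full matrix integral is asserted in [8] but not proved. Both papers leave open the problem of finding a model on $S^2_F\times S^2_F$ with the correct limit.

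Vaidya and Ydri [9] later computed the one-loop functions on $S^2_F\times S^2_F$ and proposed a cut-off of order $\sqrt N$. It was observed in [10] that a higher-derivative term making all diagrams finite removes the mixing, if that term is held fixed as $N\to\infty$. The non-local terms were explained by string modes in [11]. The non-perturbative studies [12] rely on simulations or approximations, and the construction in [13] concerns a different model at fixed noncommutativity. We know of no proof of the commutative limit beyond perturbation theory in two dimensions, or of the renormalized limit to all orders in four.

Here we prove both. The tools we borrow are Nelson's stability argument [14], the noncommutative Khintchine inequality [15], and Polchinski's flow equation [16] in the heat kernel form of Kopper and Müller [17].

Section 2 recalls the theory on $S^2$, and Section 3 treats its fuzzy version (Result 1). Sections 4 and 5 do the same for $S^2\times S^2$ (Results 2 and 3). Section 6 discusses the scope of the results.

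## 2. Model on the commutative sphere

All spheres have unit radius, and integrals are normalized by $\int1=1$. The letters $C,c$ denote positive constants independent of $N$ and of all cut-offs and running scales. Let $Y_a$ be real orthonormal harmonics of degree $l_a$, with $\Delta Y_a=\omega_aY_a$ and $\omega_a=l_a(l_a+1)$.

Fix $t>0$ and put $G=(\Delta+t)^{-1}$. Under the free measure $\mu$, the coefficients of $\phi=\sum\phi_aY_a$ are independent Gaussians of variance $G_a=(\omega_a+t)^{-1}$. The truncation $\phi_{\le K}$ to degrees at most $K$ has pointwise variance $g_K\le C\log2K$.

For a symmetric $k$-linear form $w$, and an independent copy $\phi'$ of $\phi$, normal ordering is defined by
$$I_K(w)=\mathbb E'\,w(\phi_{\le K}+i\phi'_{\le K},\dots,\phi_{\le K}+i\phi'_{\le K}).\tag{1}$$
Wick's theorem gives
$$\mathbb E\,I_K(w)^2=k!\sum_{l_{a_j}\le K}G_{a_1}\cdots G_{a_k}\,w(Y_{a_1},\dots,Y_{a_k})^2.\tag{2}$$
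We let $K$ run over powers of two. Different increments $I_{2K}-I_K$ are orthogonal, as are terms of different degree $k$.

Suppose that $k\ge2$ and that, for some seminorm $|\cdot|$ and all functions of degree at most $2K$,
$$|w(f_1,\dots,f_k)|\le M\|f_1\|_2\,|f_2|\cdots|f_k|.\tag{3}$$
Then
$$\mathbb E\,(I_{2K}(w)-I_K(w))^2\le k\,k!\,M^2K^{-2}\big(\mathbb E|\phi_{\le2K}|^2\big)^{k-1}.\tag{4}$$
Indeed, each term of the increment has a leg of degree above $K$, whose propagator is at most $K^{-2}$. We sum over that leg by Bessel's inequality. The sums over the other legs are expectations over independent free fields.

Let $P$ be a real polynomial of even degree $n\ge4$, with positive leading coefficient and $P(0)=0$. Put $V^K=\mathbb E'\int P(\phi_{\le K}+i\phi'_{\le K})$. Then
$$\|V^{2K}-V^K\|_{L^2(\mu)}\le CK^{-1}(\log2K)^{(n-1)/2},\qquad V^K\ge-C(\log2K)^{n/2}.\tag{5}$$
The first bound is (4) with $M=1$ and $|f|=\|f\|_{2k-2}$; the linear term of $P$ does not contribute to it.

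For the second, expand $P$. The leading term is a positive multiple of $\|\phi_{\le K}\|_n^n$. By Hölder's inequality every other term is bounded by $C\|\phi_{\le K}\|_n^j\|\phi'_{\le K}\|_n^{k-j}$, with $j<n$ and $k\le n$. Young's inequality then gives $V^K\ge-C(1+\mathbb E\|\phi_{\le K}\|_n^n)$.

By (5), $V^K$ has a limit $V$, and $V-V^K$ obeys the first bound too. Nelson's argument [14] now gives
$$\mathbb E\,e^{-qV}\le C_q\qquad(0<q<\infty),\tag{6}$$
with $C_q$ depending only on $q$, $n$ and the constants in (5). We recall why. Gaussian polynomials of degree at most $n$, and their $L^2$ limits, satisfy the hypercontractive bound $\|F\|_p\le(p-1)^{n/2}\|F\|_2$ for $p\ge2$. Chebyshev's inequality with $p=cK^{1/n}$ therefore yields, for large $K$,
$$\mu\big(V<-C(\log2K)^{n/2}-1\big)\le e^{-cK^{1/n}}.$$
Summing over $K$ proves (6).

The commutative theory is the measure $\rho\,d\mu$, where $\rho=e^{-V}/Z$ and $Z=\mathbb Ee^{-V}$.

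## 3. Model on the fuzzy sphere

Let $N\ge2$ and let $SU(2)$ act irreducibly on $\mathbb C^N$ with generators $L_i$. On matrices we put
$$\tau=N^{-1}{\rm Tr},\qquad\|A\|_p=(\tau|A|^p)^{1/p},\qquad\Delta=\sum_i[L_i,[L_i,\cdot\,]].$$
The coherent states satisfy $|\langle x|y\rangle|=\cos^{N-1}(d(x,y)/2)$, where $d$ is the geodesic distance. They define mutually adjoint maps
$$Tf=N\int f(y)\,|y\rangle\langle y|\,dy,\qquad(\sigma A)(y)=\langle y|A|y\rangle,\tag{7}$$
which commute with rotations and contract all $L^p$ norms. The Berezin transform $B=\sigma T$ has kernel $N|\langle x|y\rangle|^2$ and eigenvalues [18, 7]
$$b_a^2=\prod_{j=1}^{l_a}\frac{N-j}{N+j}\le e^{-\omega_a/N}.\tag{8}$$
The fuzzy harmonics $\hat Y_a=TY_a/b_a$, $l_a<N$, form an orthonormal basis of Hermitian matrices. We set $\hat Y_a=0$ for $l_a\ge N$ and define $UY_a=\hat Y_a$. By Schur's lemma, $\sum_{l_a=l}\hat Y_a^2=(2l+1)\mathbf 1$ for $l<N$.

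We use the Khintchine inequality [15] in the following form. If $X$ is a centred Gaussian Hermitian matrix with $\mathbb EX^2=g\mathbf 1$, then for even $p$
$$\mathbb E\|X\|_p^p\le(p-1)!!\,g^{p/2}.\tag{9}$$

The free matrix field is $\Phi=U\phi$. With $\Phi'=U\phi'$, the normal ordered model is
$$S_N=\tfrac12\tau\,\Phi(\Delta+t)\Phi+V_N,\qquad V_N=\mathbb E'\,\tau P(\Phi+i\Phi').\tag{10}$$
For $P(x)=\lambda x^4/4!$ this gives, up to a constant,
$$V_N=\frac\lambda{4!}\Big(\tau\Phi^4-6g_{N-1}\tau\Phi^2+\sum_aG_a\|[\Phi,\hat Y_a]\|_2^2\Big).\tag{11}$$
This is the model of [7, 8], with $N=L+1$ and factors of $4\pi$ absorbed. (The last two coefficients are printed there as 12 and 2. Wick's theorem gives 6 and 1, and 6 agrees with the mass shift stated there.)

Put $Z_N=\mathbb Ee^{-V_N}$ and $\rho_N=e^{-V_N}/Z_N$. Under $\rho_Nd\mu$, the modes with $l_a<N$ have exactly the law of the matrix model, and the others are free.

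**Result 1.** *For every $t>0$, every $P$ as above and $1\le q<\infty$, there are $c,C>0$ such that for all $N\ge2$*
$$cN^{-1/2}\le\|\rho_N-\rho\|_{L^q(\mu)}\le CN^{-1/2}(\log N)^{n/2}.\tag{12}$$

For $q=1$ the middle term is twice the total variation distance. The case $q=2$ shows that the average of every $F\in L^2(\mu)$, and hence every correlation function of fixed modes, converges at least at this rate. The proof has four steps.

*(i) Stability.* Let $V_N^K$ be the interaction (10) with both fields truncated at degree $K$. The derivation of (5) used only Hölder's inequality and Gaussian moments. Hölder's inequality holds for $\tau$ with the factors in any order, and (9) supplies the moments. Taking $|f|=\|Uf\|_{2k-2}$ in (3), we obtain (5) and (6) for $V_N^K$ and $V_N$, uniformly in $N$.

*(ii) Comparison of vertices.* By (7),
$$\tau(Tf_1\cdots Tf_k)=\int\kappa(y)\prod_jf_j(y_j)\,dy,\qquad\kappa=N^{k-1}\langle y_1|y_2\rangle\cdots\langle y_k|y_1\rangle.$$
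The kernel is rotation invariant and $\int\kappa=1$. Write $d(y)$ for the diameter of $\{y_1,\dots,y_k\}$. Bounding the last overlap by one and the others by $e^{-(N-1)d^2/8}$, we find for every $m$
$$\int|\kappa(y)|\,(1+\sqrt N\,d(y))^m\,dy\le C_m.\tag{13}$$

Let $f$ have degree at most $K$, and let $R_\theta$ be the rotation by $\theta$ about a fixed axis. Then $f(gR_\theta y_1)$ is a trigonometric polynomial in $\theta$ of degree at most $K$, with values in $L^p(SO(3),dg)$. Bernstein's inequality gives
$$\|f(gy_j)-f(gy_1)\|_{L^p(dg)}\le K\,d(y_1,y_j)\|f\|_p.$$
We average the integral representation over $g$ and replace each $y_j$ by $y_1$ in turn. For $\sum1/p_j=1$ this yields
$$\Big|\tau(Tf_1\cdots Tf_k)-\int f_1\cdots f_k\Big|\le C\frac K{\sqrt N}\prod_j\|f_j\|_{p_j}.\tag{14}$$
Here $f_2,\dots,f_k$ have degree at most $K$, and $f_1$ is arbitrary.

The case $k=2$ says that $B-1$ has $L^p$ operator norm at most $CK/\sqrt N$ on functions of degree at most $K$. For $K\le c_0\sqrt N$ with $c_0$ small, the binomial series gives the same bound for $B^{-1/2}-1$. Since $U=TB^{-1/2}$ on these functions, (14) also holds with $U$ in place of $T$ when all the $f_j$ have degree at most $K\le c_0\sqrt N$.

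*(iii) Upper bound.* By (i) we may assume that $N$ is large. Let $K_0$ be the largest power of two below $c_0\sqrt N$. By (5) and (i), both $V-V^{K_0}$ and $V_N-V_N^{K_0}$ have $L^2$ norm at most $CN^{-1/2}(\log N)^{(n-1)/2}$.

Below $K_0$ we apply (4) to the difference of the two vertices, with $M=CK/\sqrt N$. There are $O(\log N)$ orthogonal increments, each of squared norm at most $CN^{-1}(\log N)^{n-1}$. The initial term $V_N^1-V^1$ has norm $O(N^{-1/2})$ by (ii). Thus
$$\|V_N-V\|_2\le CN^{-1/2}(\log N)^{n/2}.\tag{15}$$
We now use $|e^{-V_N}-e^{-V}|\le|V_N-V|(e^{-V_N}+e^{-V})$, hypercontractivity and (6). They bound $\|e^{-V_N}-e^{-V}\|_q$, and so $|Z_N-Z|$, by a multiple of (15). Since $Z_N,Z\ge1$ by Jensen's inequality, the upper bound follows.

*(iv) Lower bound.* Let $\xi,\xi'$ be independent Gaussian fields of covariance $B$. Put $X=U\xi$, $X'=U\xi'$ and
$$\Theta=\tfrac12U^*(XX'+X'X)-\xi\xi'.$$
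Apply (2) to the degree $n$ part of $V_N-V$, keeping only the terms whose last $n-3$ legs are the constant mode. By (8), $G_a\ge b_a^2/(N+t)$. Using this on the first two legs gives
$$\|V_N-V\|_2^2\ge cN^{-2}\,\mathbb E(\Theta,G\Theta).\tag{16}$$

From (7), $\mathbb E\,XAX=\sum_a(TY_a)A(TY_a)=N\,T\sigma A$. Hence
$$\mathbb EX^2=N\mathbf 1,\qquad\mathbb E\,\tau(XX'XX')=N\sum_ab_a^4=\frac{N^3}{2N-1}.$$
It follows that $\mathbb E\|\tfrac12(XX'+X'X)\|_2^2\le\frac56N^2$, whereas $\mathbb E\|\xi\xi'\|_2^2=N^2$. The triangle inequality gives $\mathbb E\|\Theta\|_2^2\ge cN^2$.

The rotation generators are derivations of both products, so
$$\mathbb E(\Theta,G^{-1}\Theta)\le CN\sum_a(\omega_a+t)b_a^2\le CN^3.$$
By Cauchy–Schwarz, $\mathbb E(\Theta,G\Theta)\ge cN$. Then (16) gives $\|V_N-V\|_2\ge cN^{-1/2}$.

Finally, write $\rho_N=\rho e^{-F}$. Since $F$ is $V_N-V$ plus a constant and $V_N-V$ has mean zero, $\|F\|_2\ge cN^{-1/2}$. Hypercontractivity and the Paley–Zygmund inequality give $\mu(|F|\ge\frac12\|F\|_2)\ge c_1$. Choose $\delta>0$ with $\mu(\rho<\delta)\le c_1/2$. As $|e^{-F}-1|\ge\frac12\min(1,|F|)$,
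$$\|\rho_N-\rho\|_1\ge\tfrac14c_1\delta\min(1,\tfrac12\|F\|_2).$$
This completes the proof of (12).

## 4. Model on the commutative $S^2\times S^2$

From now on $\Delta$, $Y_a$ and $\omega_a$ refer to $S^2\times S^2$, and interactions are formal power series in $\lambda$. Renormalizability on curved spaces is known [17]. We prove the version needed here, with explicit norms and with slightly non-local bare vertices allowed.

All forms are symmetric, and invariant under rotations and the exchange of the two spheres. A quadratic form is identified with an operator, whose eigenvalues $F_{ll'}$ depend only on the two angular momenta.

For $0<\epsilon<1$ the regularized propagator is $G^\epsilon=e^{-\epsilon(\Delta+t)}G$. Convolving $e^{-V_\epsilon}$ with the Gaussian of covariance $\int_\epsilon^ue^{-v(\Delta+t)}dv$ defines $e^{-V_u}$. Dropping constants, we write
$$V_u(\phi)=\sum_{r\ge1}\ \sum_{n=2,4,\dots,2r+2}\frac{\lambda^r}{n!}V_u^{r,n}(\phi,\dots,\phi).$$
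The flow equation [16] is
$$\dot V_u^{r,n}=\frac12\sum_ae^{-u(\omega_a+t)}\Big[V_u^{r,n+2}(Y_a,Y_a,\cdot)-\sum\tbinom n{n_1-1}{\rm Sym}\,V_u^{r_1,n_1}(Y_a,\cdot)V_u^{r_2,n_2}(Y_a,\cdot)\Big],\tag{17}$$
where the dot is $\partial_u$ and the inner sum has $r_1+r_2=r$, $n_1+n_2=n+2$. All inductions run upwards in $r$ and, at fixed $r$, downwards in $n$. The right side of (17) then contains only earlier terms.

Let $p_s$ be the heat kernel. We use the standard bounds $|\nabla^jp_s(x,y)|\le C_js^{-2-j/2}e^{-c\,d(x,y)^2/s}$ for $s\le2$. For an $n$-linear form $F$ and $0<s\le u\le1$, define
$$F^{[s]}(x)=F(p_s(x_1,\cdot),\dots,p_s(x_n,\cdot)),\qquad|F|_{s,u}=\int|F^{[s]}(x)|\Big(1+\frac{d(x)}{\sqrt u}\Big)^mdx.\tag{18}$$
Bounds are asserted for every $m\ge0$, with constants depending on $m,r,n,t$. We write $[F]_v$ for $|F|_{v/4,v}$ taken with exponent $m+3$. The heat kernel bounds give $|F|_{s,u}\le C|F|_{s',u'}$ for $s'\le s$ and $u'\le u$.

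The local coefficients of quadratic and quartic forms are
$$\ell_0F=F_{00},\qquad\ell_2F=\tfrac12(F_{10}-F_{00}),\qquad\ell_4F=F(1,1,1,1).\tag{19}$$
The local part $\Pi F$ is $\ell_0F+(\ell_2F)\Delta$ for $n=2$, is $(\ell_4F)\int f_1f_2f_3f_4$ for $n=4$, and is zero for $n\ge6$.

We take the bare interaction
$$V_\epsilon=\tfrac12(\alpha e_0+\zeta e_2)(\phi,\phi)+\tfrac1{4!}\gamma\,e_4(\phi,\phi,\phi,\phi).\tag{20}$$
The forms $e_j$ may depend on $\epsilon$. We call them *admissible* if
$$[e_0]_\epsilon+\epsilon[e_2]_\epsilon+[e_4]_\epsilon\le C,\quad\ell_0e_0=\ell_4e_4=1,\quad\ell_0e_2=0,\quad\ell_2e_2\ge\tfrac13.\tag{21}$$
The usual choice $\int\phi^2$, $\int\phi\Delta\phi$, $\int\phi^4$ is admissible. The series $\alpha,\zeta,\gamma$ are fixed by
$$\ell_0V_1^{r,2}=\ell_2V_1^{r,2}=0,\qquad\ell_4V_1^{r,4}=\delta_{r1}.\tag{22}$$
Below, $Q(s)$ stands for any factor of the form $C(1+|\log s|)^C$.

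**Proposition.** *For admissible forms, (22) determines $\alpha,\zeta,\gamma$ uniquely. For $\epsilon\le4s\le u\le1$,*
$$|V_u^{r,2}|_{s,u}\le s^{-1}Q(s),\qquad|V_u^{r,n}|_{s,u}\le u^{(n-4)/2}Q(s)\quad(n\ge4).\tag{23}$$
*As $\epsilon\to0$, the forms $V_u^{r,n}$ converge in these norms to limits $W_u^{r,n}$ independent of the admissible choice. Correlation functions of fixed modes converge at every order, also independently of that choice.*

The limit obtained from the usual choice is, by definition, the renormalized commutative theory. We again argue in four steps.

*(i) Localization.* For $n=2,4$, $v\le u\le1$ and $v/4\le s\le u$, we claim
$$|\ell_0F|,\ v^{-1}|\ell_2F|,\ |\ell_4F|\le C[F]_v,\qquad|(1-\Pi)F|_{s,u}\le C(v/s)^{(5-n)/2}[F]_v.\tag{24}$$
For $s\le v$ the last bound follows from the others, so let $s\ge v$. Put $k=F^{[v/4]}$ and $s'=s-v/4$. The coefficients $\ell_0F$ and $\ell_4F$ equal $\int k$, which bounds them.

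For $n=4$ we have $F^{[s]}(x)=\int k(y)\prod_jp_{s'}(y_j,x_j)\,dy$. Moving each $y_j$ to $y_1$ along a geodesic costs $C(v/s)^{1/2}[F]_v$. Replacing $s'$ by $s$ then costs $C(v/s)[F]_v$, and what remains is $(\Pi F)^{[s]}$.

For $n=2$, $F^{[s]}$ is the kernel of $ke^{-2s'\Delta}$. Expand $p_{2s'}(y_2,x)$ about $y_2=y_1$ to second order in normal coordinates, with integral remainder. Invariance under the stabilizer of $y_1$ kills the first moments of $k$ and makes its second moments proportional to the metric. The Taylor polynomial therefore contributes $(k_0+k_2\Delta)e^{-2s'\Delta}$, with $|k_0|\le[F]_v$ and $|k_2|\le Cv[F]_v$. Expanding also in $s-s'$ gives
$$F=k_0+(k_2+\tfrac v2k_0)\Delta+R,\qquad|R|_{s,u}\le C(v/s)^{3/2}[F]_v,$$
with $R$ independent of $s$. Taking $s=u=1$ shows $|\ell_0R|+|\ell_2R|\le Cv^{3/2}[F]_v$. Since $(1-\Pi)F=(1-\Pi)R$, this proves (24).

*(ii) The right side of the flow.* Assume (23) for the earlier terms. We claim that, in the same range,
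$$|\dot V_u^{r,n}|_{s,u}\le u^{(n-6)/2}Q(s).\tag{25}$$
In the first term of (17), two legs of a smoothed kernel are joined by $p_{u-2s}\le Cu^{-2}$. This gives the claimed bound.

In the second term, $p_{u-2s}$ joins two kernels. By invariance, fixing one point in the integral (18) does not change its value. The weight is submultiplicative, so the two norms multiply. This settles the case $n_1,n_2\ge4$.

A quadratic factor $\Sigma$ acts on one leg of the other factor as $\Sigma e^{-u\Delta}$. This operator commutes with smoothing, and its kernel $\Sigma^{[u/2]}$ has weighted norm at most $u^{-1}Q(u)$. If both factors are quadratic, we give $e^{-u\Delta/2}$ to each. This proves (25).

*(iii) Integration.* Suppressing $r,n$, we have
$$V_u=\Pi V_1-\int_u^1\Pi\dot V_v\,dv+\int_\epsilon^u(1-\Pi)\dot V_v\,dv+(1-\Pi)V_\epsilon.\tag{26}$$
The first two terms are $\Pi V_u$. By (22), (24) and (25),
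$$|\ell_0V_u|\le u^{-1}Q(u),\qquad|\ell_2V_u|,\ |\ell_4V_u|\le Q(u).$$
At $u=\epsilon$ these coefficients determine $\alpha,\zeta,\gamma$ at order $r$, by (21). As $|\ell_2e_0|\le C\epsilon$, we also get $[V_\epsilon]_\epsilon\le\epsilon^{(n-4)/2}Q(\epsilon)$. The last term of (26) vanishes for $n\ge6$, and otherwise has norm at most
$$s^{(n-4)/2}(\epsilon/s)^{1/2}Q(\epsilon).$$

We split the remaining integral at $v=4s$. Below this point the integrand has norm at most $s^{(n-5)/2}v^{-1/2}Q(v)$ for $n=2,4$, and $v^{(n-6)/2}Q(v)$ for $n\ge6$. Above it the bound is $v^{(n-6)/2}Q(s)$, with an extra term $v^{-1}s^{-1}Q(s)$ when $n=2$. Integration gives (23).

*(iv) The limit.* If the earlier terms converge, so does $\dot V_v$ for each $v$, by the estimates in (ii). The bounds in (iii) are integrable down to $v=0$, and the last term of (26) tends to zero. By dominated convergence $V_u\to W_u$, where $W$ solves (26) with $\epsilon=0$ and without the last term. This recursion does not involve the $e_j$.

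Correlation functions are generated by
$$\log\langle e^{(J,\phi)}\rangle=\tfrac12(J,G^\epsilon J)-V_\infty(G^\epsilon J).$$
At each order, $V_\infty$ is a finite sum of graphs with vertices $V_1^{r,n}$ and lines $e^{-\omega_a-t}G_a$. Since $\|Y_a\|_\infty^2\le2\omega_a+1$,
$$|F(Y_{a_1},\dots,Y_{a_n})|\le|F|_{u/4,u}\prod_je^{u\omega_{a_j}/4}(2\omega_{a_j}+1)^{1/2}.\tag{27}$$
With $u=1$ this dominates the mode sums in every graph, and the proposition follows.

## 5. Models on the fuzzy $S^2\times S^2$

The field is now a Hermitian matrix on $\mathbb C^N\otimes\mathbb C^N$. The objects $\tau,T,\sigma,b_a,\hat Y_a$ are tensor products of those in Section 3. We say that a model *has the correct commutative limit* if every correlation function of the modes $\tau(\hat Y_a\Phi)$ converges as $N\to\infty$, at every order in $\lambda$, to that of the $\phi_a$ in the renormalized commutative theory.

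The first model damps the modes above $\sqrt N$, in the spirit of [9, 10]. The damping is tied to $N$, so only one limit is taken. Let $\hat B=T\sigma$, whose eigenvalues are the $b_a^2$.

**Result 2.** *There are series $\alpha_N$, $\zeta_N$ and $\gamma_N=\lambda+O(\lambda^2)$, fixed within the matrix model by (22), for which*
$$S_N=\tau\Big[\tfrac12\Phi\,\hat B^{-1}e^{(\Delta+t)/N}(\Delta+t)\Phi+\tfrac12\Phi(\alpha_N+\zeta_N\Delta)\Phi+\frac{\gamma_N}{4!}\Phi^4\Big]\tag{28}$$
*has the correct commutative limit.*

To prove this, take $\epsilon=1/N$ and let $\phi$ have covariance $G^\epsilon$. Then $\Phi=T\phi$ has covariance $\hat BG^\epsilon$, which is the propagator given by the first term of (28). The rest of the action has the form (20), with
$$e_0=B,\qquad e_2=B\Delta,\qquad e_4={\rm Sym}\,\tau(Tf_1\cdots Tf_4).$$
The norm bounds in (21) follow from (13) on each sphere and from the heat kernel bounds. Moreover $\ell_0e_0=\ell_4e_4=1$, $\ell_0e_2=0$ and $\ell_2e_2=(N-1)/(N+1)\ge\frac13$. The proposition therefore applies. Since $\tau(\hat Y_a\Phi)=b_a\phi_a$ and $b_a\to1$, Result 2 follows.

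The second model leaves all $N^4$ modes with the standard propagator. This is the situation considered in [7, 8], where non-local two- and four-point terms were anticipated. We show that correcting these two suffices at every order.

We run (17) on matrices, with $\hat Y_a$ in place of $Y_a$. The flow can start at $u=0$ because the number of modes is finite. We set
$$V_0^{1,4}={\rm Sym}\,\tau(A_1A_2A_3A_4),\qquad V_0^{r,n}=0\quad(n\ge6).$$
The other quadratic and quartic terms are defined recursively by
$$V_0^{r,n}=W_1^{r,n}(\sigma\,\cdot,\dots,\sigma\,\cdot)-\int_0^1\dot V_v^{r,n}\,dv.\tag{29}$$

**Result 3.** *The rotation invariant action*
$$S_N=\tau\Big[\tfrac12\Phi(\Delta+t)\Phi+\frac\lambda{4!}\Phi^4\Big]+\sum_{r\ge1}\frac{\lambda^r}2V_0^{r,2}(\Phi,\Phi)+\sum_{r\ge2}\frac{\lambda^r}{4!}V_0^{r,4}(\Phi,\Phi,\Phi,\Phi)\tag{30}$$
*has the correct commutative limit. No counterterm of degree six or more is needed.*

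The commutative tadpole is local, so (22) gives $W_1^{1,2}=0$. At first order, (29) is therefore the normal ordering of [7, 8], taken with covariance $\int_0^1e^{-v(\Delta+t)}dv$.

For the proof we need a power counting that does not assume locality. We use the norm
$$\|F\|_s=\sup\Big\{|F(e^{-s\Delta}A_1,\dots,e^{-s\Delta}A_n)|:\ \|A_j\|_{p_j}\le1,\ \sum_j1/p_j=1\Big\},\tag{31}$$
where the supremum also runs over the exponents $p_j\in[1,\infty]$. The operator $e^{-s\Delta}$ is an average of unitary conjugations, weighted by the heat kernel of the group. It thus contracts every $L^p$ norm, and $\|F\|_s$ is non-increasing in $s$.

*(i) The cost of a loop.* A Gaussian matrix $X$ of covariance $e^{-v\Delta}$, $v\le1$, satisfies
$$\mathbb E\|X\|_\infty^2\le Cv^{-2}(1+|\log v|),\tag{32}$$
uniformly in $N$. To see this, note that $\sum_ae^{-v\omega_a/2}\hat Y_a^2=g\mathbf 1$ with $1\le g\le Cv^{-2}$. By Cauchy–Schwarz, $e^{-v\Delta/4}$ maps $L^2$ to $L^\infty$ with norm at most $g^{1/2}$. By interpolation it maps $L^p$ to $L^\infty$ with norm at most $g^{1/p}$, for $p\ge2$.

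Write $X=e^{-v\Delta/4}X'$, where $X'$ has covariance $e^{-v\Delta/2}$. Then (9) gives $\mathbb E\|X\|_\infty^2\le p\,g^{1+2/p}$. An even $p$ of order $1+|\log v|$ yields (32).

*(ii) Uniform bounds.* We claim that for $0<4s\le u\le1$,
$$\|V_u^{r,2}\|_s\le s^{-1}Q(s),\quad\|V_u^{r,n}\|_s\le u^{(n-4)/2}Q(s)\ \ (n\ge4),\quad\|\dot V_u^{r,n}\|_s\le u^{(n-6)/2}Q(s).\tag{33}$$
Assume this for the earlier terms. The first term of (17) is a bounded multiple of
$$\mathbb E\,V_u^{r,n+2}(e^{-s\Delta}X,e^{-s\Delta}X,\cdot),$$
where $X$ has covariance $e^{-(u-2s)\Delta}$. Giving both copies of $X$ the exponent $\infty$, we bound it by $u^{-2}Q(u)\|V_u^{r,n+2}\|_s$.

In the second term, call the two factors $F$ and $F'$. Let the external arguments of $F'$ be $e^{-s\Delta}A'_j$, with $\|A'_j\|_{p'_j}\le1$. Define a matrix $H$ by
$$\tau(HA)=F'(e^{-s\Delta}A,e^{-s\Delta}A'_1,\dots).$$
By duality $\|H\|_q\le\|F'\|_s$, where $1/q=\sum_j1/p'_j$. The sum over $a$ inserts $e^{-(u-s)\Delta}H$ into $F$, so the term is at most $C\|F\|_s\|F'\|_s$.

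A quadratic factor $\Sigma$ is treated as in Section 4. The operators $\Sigma e^{-u\Delta/2}$ and $\Sigma e^{-u\Delta}$ commute with smoothing and have norm at most $u^{-1}Q(u)$ on every $L^p$. This proves the bound on $\dot V_u^{r,n}$.

We now integrate:
$$V_u^{r,n}=\int_0^u\dot V_v^{r,n}\,dv\quad(n\ge6),\qquad V_u^{r,n}=V_1^{r,n}-\int_u^1\dot V_v^{r,n}\,dv\quad(n=2,4).\tag{34}$$
In the first integral we use the norm with parameter $\min(s,v/4)$, which gives (33) for $n\ge6$.

For $n=2,4$ it remains to bound $V_1^{r,n}$. The form $V_1^{1,4}=V_0^{1,4}$ has norm at most one. By (29), the others equal $W_1^{r,n}(\sigma\,\cdot,\dots,\sigma\,\cdot)$. The absolute value of an invariant kernel has constant marginals, and $\sigma$ contracts $L^p$ and commutes with smoothing. Hölder's inequality thus gives $\|V_1^{r,n}\|_s\le|W_1^{r,n}|_{s,1}$. Together with (23), this closes the induction.

*(iii) The limit.* We show by the same induction that, for $0<u\le1$,
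$$V_u^{r,n}(\hat Y_{a_1},\dots,\hat Y_{a_n})\to W_u^{r,n}(Y_{a_1},\dots,Y_{a_n}).$$
At $u=1$ and $n=2,4$ this follows from $\sigma\hat Y_a=b_aY_a$ and $b_a\to1$, together with (14) for the term $V_1^{1,4}$.

Since $\|\hat Y_a\|_\infty^2\le2\omega_a+1$, inequality (27) holds for matrices with the norm $\|F\|_{u/4}$. Combined with (33), it dominates both the sum over $a$ in (17) and the integrals in (34), uniformly in $N$. The forms $W$ also satisfy (17) and (34), so dominated convergence gives the inductive step.

The graph expansion at the end of Section 4 now carries convergence from $V_1$ to all correlation functions. This proves Result 3.

## 6. Conclusions

On the fuzzy sphere, normal ordering gives a non-perturbative regularization of $P(\phi)_2$ theory, including $\phi^4$ at strong coupling and with either sign of the mass term. The rate (12) corresponds to a resolution $N^{-1/2}$, although the matrices carry angular momenta up to $N-1$. We have not determined the exact power of the logarithm, and individual correlation functions may converge faster. The couplings are held fixed, so the result says nothing about the matrix phases found when they are scaled with $N$ [12].

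In four dimensions, the actions (28) and (30) answer the question of [7, 8] to all orders of perturbation theory. We make no non-perturbative claim there. The action (28) is the more practical one, since its vertex is a single trace and only three constants have to be tuned. The counterterms in (30) are not required to be local and are found by matching to the commutative theory. That model shows that, with no modes suppressed, removing the mixing from the two- and four-point functions removes it from all the others.

A natural next case is $S^1\times S^2_F$. The commutative $\phi^4$ theory in three dimensions exists non-perturbatively, but it needs a mass counterterm beyond normal ordering, so the argument of Section 3 does not apply as it stands.
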